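\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\nnorm}[1]{\lvert\!|\!| #1|\!|\!\rvert}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\begin{document}
\title[Multiple convergence for families of Hardy sequences]{Necessary and sufficient conditions for multiple convergence along families of Hardy sequences}
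\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the families $a_1,\ldots,a_\ell$ of functions of polynomial growth from a Hardy field for which the averages $\frac1N\sum_{n\leq N}T^{[a_1(n)]}f_1\cdots T^{[a_\ell(n)]}f_\ell$ converge in the mean in every system. For multiples of a single sequence this was done by Frantzikinakis, who conjectured that in general it suffices to test his conditions on each linear combination of the functions. We show that the conjecture is false: the family $\{t,2t,\sqrt2t^3+t^2+\log t\}$ passes the test and its averages can diverge. The correct criterion involves a subspace of $\R^\ell$ defined by polynomial identities between unipotent matrices. Modulo this subspace, the family must be either asymptotically polynomial, or a slow perturbation of a linear function that satisfies a tiling condition. No independence assumption is made on the functions, and the Hardy field is arbitrary.
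\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A basic question raised by Furstenberg's proof of Szemer\'edi's theorem \cite{Fu77} is to decide for which functions $a_1,\ldots,a_\ell$ and non-zero integers $\lambda_1,\ldots,\lambda_\ell$ the averages
\begin{equation}\label{E:main}
\frac1N\sum_{n=1}^N T^{\lambda_1[a_1(n)]}f_1\cdot\ldots\cdot T^{\lambda_\ell[a_\ell(n)]}f_\ell
\end{equation}
converge in $L^2(\mu)$ for every invertible measure preserving system $(X,\mu,T)$ and all bounded $f_1,\ldots,f_\ell$. Convergence holds for integer polynomials (\cite{HK05a}, \cite{HK05b}, \cite{Lei05b}) and for real polynomials (\cite{Ko18}). For functions of polynomial growth from a Hardy field it can fail. The main theorem of Frantzikinakis \cite[Theorem~2.1]{Fr10}, which extends the case $\ell=1$ treated in \cite{BKQW05}, settles the case $a_1=\cdots=a_\ell=a$, $\lambda_i=i$. It states that convergence holds if and only if one of the following is true:
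\begin{itemize}
\item[(F1)] $|a(t)-cP(t)|/\log t\to\infty$ for all $c\in\R$ and $P\in\Z[t]$;
\item[(F2)] $a(t)-cP(t)$ converges for some $c\in\R$ and $P\in\Z[t]$;
\item[(F3)] $a(t)-t/m=O(\log t)$ for some non-zero $m\in\Z$.
\end{itemize}

Problem~1 of \cite{Fr10} (Problem~22 of \cite{Fr16}) asks for the corresponding result for several functions. It conjectures that, with $\lambda_i=1$, convergence holds exactly when every non-trivial linear combination of $a_1,\ldots,a_\ell$ satisfies one of (F1)--(F3). Read literally, the necessity fails for a simple reason: $t+\log t$ satisfies (F3), while its double satisfies none of the conditions. The substance of the conjecture is the sufficiency, and several cases of this are known.

Functions of different fractional growth rates were treated in \cite{BH09} for weakly mixing systems and in \cite{Fr10} for general ones. Bergelson, Moreira and Richter \cite{BMR24}, using \cite{Ri23}, proved convergence under a condition on the linear combinations of the functions and of their derivatives. Tsinas proved it when every non-trivial combination satisfies (F1) \cite{Ts23}, and when every combination either converges or stays a power of $t$ away from the rational polynomials \cite{Ts24}. His theorems assume that the Hardy field is closed under composition and compositional inversion. For related results on commuting transformations see \cite{DKKST24}, \cite{DKKST25}, \cite{FrKu25}. The cited convergence criteria for several functions are sufficient conditions only.

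In this article we disprove the conjectured sufficiency and give necessary and sufficient conditions for an arbitrary family (Theorem~\ref{T:main}). Two examples indicate what these conditions have to capture. The averages converge for the first of the families
$$
\{t,\ \sqrt2t^3+t^2+\log t\},\qquad \{t,\ 2t,\ \sqrt2t^3+t^2+\log t\}
$$
and can diverge for the second, although the two have the same linear span and every function in this span satisfies (F1) or (F2). They converge for
\begin{equation}\label{E:triangle}
\{t^{3/2},\ t^{3/2}+t+\log t,\ 2t^{3/2}+t+\log t\},
\end{equation}
but can diverge if $1/2$ is added to the last function.

\section{Main results}
A \emph{system} is an invertible measure preserving transformation of a Lebesgue probability space. A \emph{Hardy field} is a field of germs at $+\infty$ of real functions that is closed under differentiation. Throughout, $\H$ is a Hardy field. After enlarging it, we may assume that it contains $\R$ and $t$ and is closed under $\exp$ and $\log|\cdot|$. We say that two functions are \emph{log-close} if their difference is $O(\log t)$.

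We fix non-zero integers $\lambda_1,\ldots,\lambda_\ell$ and a family $a=(a_1,\ldots,a_\ell)$ of unbounded functions of polynomial growth in $\H$. Nothing is lost by omitting bounded functions, since their integer parts are eventually constant. We call $a$ \emph{good} if the averages \eqref{E:main} converge in $L^2(\mu)$ for every system and all $f_1,\ldots,f_\ell\in L^\infty(\mu)$.

\subsection{The absorbing space}
Let $V\subset\R^\ell$ be the orthogonal complement of the space of those $\xi$ for which $\xi\cdot a$ is log-close to a real polynomial. Then
$$
a(t)=a^\sharp(t)+p(t)+a^\flat(t),
$$
where $a^\sharp$ is the orthogonal projection of $a$ to $V$, $p$ is a polynomial map with values in $V^\perp$ and $p(0)=0$, and $a^\flat(t)\ll\log t$. Let $L$ be the span of $V$ and the values of $p$.

The term $a^\flat$ moves too slowly to equidistribute, and convergence depends on whether the other two terms can absorb it. To describe the directions that are absorbed, let $\U_r$ be the group of real upper unitriangular $r\times r$ matrices and let $\U=\U_r^{\ell+1}$. A \emph{polynomial on $\U$} is a polynomial in the entries above the diagonals. Given real strictly upper triangular matrices $B_0,\ldots,B_\ell$, we set, for $y\in\R$ and $z\in\R^\ell$,
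$$
b(y,z)=\big(e^{yB_0},e^{(y+\lambda_1z_1)B_1},\ldots,e^{(y+\lambda_\ell z_\ell)B_\ell}\big)\in\U,\qquad b(z)=b(0,z).
$$

\begin{definition}
A \emph{resonance} is a pair $(\Phi,b)$, with $\Phi$ a polynomial on $\U$ and $r$ arbitrary, such that
$$
\Phi\big(b(y,p(t)+x)\,g\big)
$$
does not depend on $y\in\R$ and $x\in V$, and has rational coefficients as a polynomial in $t\in\R$ and $g\in\U$. The \emph{absorbing space} $W$ is the set of $u\in\R^\ell$ such that $\Phi(b(u)g)=\Phi(g)$ for all resonances $(\Phi,b)$ and all $g\in\U$.
\end{definition}

The set $W$ is a group defined by polynomial equations, so it is a linear subspace. It depends only on $V$, $p$ and the $\lambda_i$. We usually suppress $b$ from the notation.

\begin{example}\label{Ex:rot}
Suppose that $\zeta\perp V$ and $\zeta\cdot p\in\Q[t]$. Take $r=2$, let the entry of $B_i$ above the diagonal be $\zeta_i/\lambda_i$ for $i\geq1$ and $-\sum_{k}\zeta_k/\lambda_k$ for $i=0$, and let $\Phi_\zeta$ be the sum of the $\ell+1$ entries above the diagonals. Then $\Phi_\zeta(b(y,z)g)=\Phi_\zeta(g)+\zeta\cdot z$. Hence $\Phi_\zeta$ is a resonance and $\zeta\perp W$. In particular $V\subset W\subset L$.
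\end{example}

\subsection{Convergence}
We write $\mathrm{vol}$ for Lebesgue measure on the cosets of $W$ (counting measure if $W=0$), and $\be_i$ for the coordinate vectors.

\begin{theorem}\label{T:main}
The family $a$ is good if and only if one of the following conditions holds.
\begin{itemize}
\item[(A)] Modulo $W$, the curve $a(t)$ is the sum of a polynomial map and a term that tends to $0$.
\item[(B)] There are $c\in\R^\ell$, $v\in\R^\ell\setminus W$, an unbounded $\sigma\in\H$ with $\sigma(t)\ll\log t$, and $\delta\in\H^\ell$ with $\delta(t)\to0$, such that
\begin{equation}\label{E:B}
a(t)\equiv c+(t+\sigma(t))\,v+\delta(t)\pmod W,
\end{equation}
and moreover:
\begin{itemize}
\item[(B1)] $\delta_i(t)\prec t\sigma'(t)$ whenever $\be_i\perp W$;
\item[(B2)] for every $z\in\Z^\ell$ the function
$$
\rho_z(\theta)=\sum_{m\in\Z}\mathrm{vol}\Big(\big(z+[0,1)^\ell\big)\cap\big(c+(m+\theta)v+W\big)\Big)
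$$
is almost everywhere constant.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{remarks}
$\bullet$ Let all the $a_i$ be equal. Then $W$ is the diagonal line if (F1) holds (see Lemma~\ref{L:algebra}), and otherwise $W=0$. In the second case (A) is (F2). Condition (B2) then says that an interval of length $1/|v_1|$ contains the same number of integers in almost every position, which gives (F3). So Theorem~\ref{T:main} contains \cite[Theorem~2.1]{Fr10}.

$\bullet$ For the family \eqref{E:triangle} we have $W=\R(1,1,2)$, $v=(0,1,1)$ and $c=0$. The unit cubes cut the plane $\R v+W$ into triangles, and a non-zero $\rho_z$ is proportional to $\sum_m(1-|m+\theta|)_+=1$. If $1/2$ is added to $a_3$, then $\rho_0$ is proportional to $\sum_m(\frac12-|m+\theta|)_+$, and (B2) fails.
\end{remarks}

The next result explains the name of $W$. Its second part extends the limit formula \cite[Theorem~2.2]{Fr10}.

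\begin{theorem}\label{T:limit}
If $a$ is good, then the averages \eqref{E:main} formed with $a+x$, for $x\in W$, converge uniformly in $x$ to a limit that does not depend on $x$.

Suppose that no linear combination of the $a_i$ is log-close to a non-constant rational polynomial. Then $W=L$, and $a$ is good if and only if $a(t)$ converges modulo $L$ to some $c\in\R^\ell$. In that case the limit of \eqref{E:main} is
$$
\lim_{R\to\infty}\E_{x\in L,\,|x|\leq R}\ T^{\lambda_1[c_1+x_1]}f_1\cdot\ldots\cdot T^{\lambda_\ell[c_\ell+x_\ell]}f_\ell .
$$
\end{theorem}

\subsection{Explicit cases}
The conjecture of \cite{Fr10} can be repaired by replacing the multiples of integer polynomials with an algebra. Let $\A$ be the smallest real subalgebra of $\R[t]$ that contains $1$ and has the following property: every rational polynomial that is log-close to an element of $\A+\mathrm{span}(a_1,\ldots,a_\ell)$ belongs to $\A$.

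\begin{theorem}\label{T:algebra}
Suppose that every linear combination of the $a_i$ that is log-close to an element of $\A$ is at bounded distance from that element. Then $a$ is good.
\end{theorem}

This covers the convergence statements for the averages \eqref{E:main} quoted above from \cite{Fr10} (different growth rates), \cite{BMR24}, \cite{Ts23} and \cite{Ts24}.

For integer polynomials $P_1,\ldots,P_m$, let $\cW$ be the space of $q\in\R[t]$ that admit an identity
\begin{equation}\label{E:Weyl}
q(t)=Q_0(y)+Q_1(y+P_1(t))+\cdots+Q_m(y+P_m(t)),\qquad Q_i\in\R[y].
\end{equation}
Identities of this kind govern polynomial averages in Weyl systems (\cite{BLL07}, \cite{He25}).

\begin{theorem}\label{T:Weyl}
Let $m\geq1$, let $P_1,\ldots,P_m\in\Z[t]$ be non-constant, and let $w\in\H$ be unbounded and of polynomial growth. Take all $\lambda_i=1$.

Then $(P_1,\ldots,P_m,w)$ is good if and only if either $w$ is at bounded distance from a real polynomial, or $w$ is not log-close to any $q+cP$ with $q\in\cW$, $c\in\R$ and $P\in\Z[t]$.
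\end{theorem}

For $P_i(t)=it$, the space $\cW$ consists of the polynomials of degree at most $m$. Indeed, for $k\leq m$ the powers $(y+it)^k$, $0\leq i\leq m$, span the forms of degree $k$, while $\prod_{i=0}^m(\partial_t-i\partial_y)$ annihilates the right side of \eqref{E:Weyl}. This gives the first pair of examples in the introduction. The divergent one can also be checked by hand.

\begin{example}[A counterexample to Problem 1 of \cite{Fr10}]\label{Ex:counter}
Let $w(t)=\sqrt2t^3+t^2+\log t$. A combination of $t,2t,w$ satisfies (F1) if it involves $w$, and (F2) otherwise. Put $\beta=1/\sqrt2$ and $\alpha=-\beta/2$, and let $T(x,y,z)=(x+\alpha,y+2x+\alpha,z+\beta)$ on $\T^3$. For $f_1=e(-2y)$, $f_2=e(y)$ and $f_3=e(z)$ we have
$$
T^nf_1\cdot T^{2n}f_2\cdot T^{[w(n)]}f_3=e(z-y)\,e(\beta\log n)\,e(-\beta\{w(n)\}).
$$
The sequence $w(n)$ is equidistributed modulo $1$. So for small $\varepsilon$ and large $N$ the average over $[N,(1+\varepsilon)N]$ is close to $e(z-y)\,e(\beta\log N)\int_0^1e(-\beta\theta)\,d\theta$. The integral is not zero, and hence the averages diverge.
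\end{example}

\subsection{Further directions}
The definition of $W$ is algebraic, but it involves matrices of all sizes. We do not have a closed formula for it in general.

\begin{problem}
Give an algorithm that computes $W$ when $V$ and $p$ are defined over a number field.
\end{problem}

Our proof of sufficiency uses the structure theory of a single transformation, and does not address the following.

\begin{problem}
Find the analogue of Theorem~\ref{T:main} for the averages of $T_1^{[a_1(n)]}f_1\cdots T_\ell^{[a_\ell(n)]}f_\ell$ with commuting $T_i$.
\end{problem}

\subsection{Structure of the article and main ideas}
Section~\ref{S:back} collects background material. In Section~\ref{S:char} we prove a seminorm estimate. It is a version for flows of a theorem of Tsinas \cite{Ts23}, and we include a short proof because we make no closure assumption on $\H$. The proof combines Taylor expansions on short intervals, as in \cite{Fr10}, with the idea from \cite{DKKST24} of treating the Taylor coefficients as independent directions and using the concatenation results of \cite{KKL24}.

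Section~\ref{S:equi} contains the equidistribution result that we need. It is related to results of \cite{Fr09}, \cite{Ri23} and \cite{Ts24}, and uses the factorization method of Green and Tao \cite{GT12}. In Section~\ref{S:absorb} we show that translations by $W$ have no effect on the averages.

The theorems are proved in Section~\ref{S:proofs}. For the necessity, we show that a point in the support of a limit joining determines the value of a resonance modulo $M$ up to a list of bounded length. This is incompatible with a slow drift, unless the drift accompanies a linear polynomial. In that case a Baire category argument produces a divergent system unless all the other directions are absorbed, and rotations then force (B1) and (B2).

\subsection{Notational conventions}
We write $Tf=f\circ T$ and $e(x)=e^{2\pi ix}$. The integer part $[\,\cdot\,]$ of a vector is taken coordinatewise, $\norm{x}$ is the distance from $x\in\R$ to $\Z$, and $\E$ denotes an average. The relations $f\prec g$, $f\ll g$ and $f\asymp g$ mean $f/g\to0$, $f=O(|g|)$, and $f\ll g\ll f$. Polynomials of degree less than $d$ form the space $\R_{<d}[t]$.

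Intervals or progressions $I_j\subset[N_j,2N_j]\cap\Z$ are called \emph{long} if $N_j\to\infty$ and $|I_j|\gg N_j$. The Ces\`aro averages of a bounded sequence converge to $\Psi$ if and only if its averages over every sequence of long intervals converge to $\Psi$.

\section{Background material}\label{S:back}
\subsection{Hardy fields}
Any two elements of $\H$ have comparable growth, so a finite dimensional subspace of $\H$ has a basis of functions with different growth rates. For $f\in\H$ of polynomial growth let $\deg f=\lim\log|f(t)|/\log t\in[-\infty,\infty)$. The following are standard consequences of L'H\^opital's rule (see \cite{Bos94}, \cite{Fr09}).
\begin{itemize}
\item[(H1)] If $\deg f$ is finite, then $tf'/f\to\deg f$. Hence $f'\ll f/t$, and $f(n)\asymp f(N)$ for $n\in[N,2N]$. If $\deg f=-\infty$, then $\deg f'=-\infty$. If $f$ is unbounded, then $\deg f'=\deg f-1$.
\item[(H2)] We have $f\ll\log t$ if and only if $f'\ll1/t$. If $f$ is bounded, then $tf'\to0$.
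\item[(H3)] Let $K>\deg f$ be a positive integer and $M=t^Kf^{(K)}$. Then $f$ is log-close to a real polynomial if and only if $M$ is bounded. If $M$ is unbounded and $\deg M=0$, then $(f-P)'\ll M/t$ for some polynomial $P$.
\end{itemize}
By Boshernitzan's theorem \cite{Bos94}, $f(n)$ is equidistributed modulo $1$ if $f$ is not log-close to a rational polynomial.

\subsection{Nilmanifolds}
We refer to \cite{CG90}, \cite{Lei05a} and \cite{GT12} for the facts recalled here. A \emph{nilmanifold} is a quotient $G/\Gamma$ of a connected and simply connected nilpotent Lie group by a lattice. The lattice defines a rational structure on $G$, and $G$ is isomorphic to a rational subgroup of some $\U_r$. Rational subgroups are always understood to be connected. A \emph{rational character} is a continuous homomorphism $G\to\R$ that takes rational values on $\Gamma$.

If $G'$ is a rational subgroup of $G$, then Mal'cev coordinates through $G'$ give a polynomial map $\pi\colon G\to G'$ with rational coefficients such that
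\begin{equation}\label{E:retract}
\pi(hg)=h\,\pi(g)\qquad(h\in G',\ g\in G).
\end{equation}
In particular the rational polynomials that are invariant under left translation by $G'$ separate the cosets $G'g$.

A \emph{polynomial sequence} is a map $\phi\colon\R\to G$ such that $\log\phi$ has polynomial coordinates. If these have rational coefficients, then $\phi(n)\Gamma$ is periodic in $n\in\Z$. Bounds on the degree and the denominators bound the period and confine the values to a fixed finite set.

Real polynomials $P_j(n)=\sum_k\alpha_{k,j}n^k$ of bounded degree are \emph{minor at scale} $H_j$ if
$$
\max_{k\geq1}H_j^k\norm{Q\alpha_{k,j}}\to\infty\qquad\text{for every }Q\in\N .
$$
This property is preserved by substitutions $n\mapsto Qn+n_j$ with $n_j\ll H_j$. If it fails, then along a subsequence
\begin{equation}\label{E:major}
P_j(n)=P_j(0)+\varsigma_j(n/H_j)+\varrho_j(n),
\end{equation}
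where $\varsigma_j$ has bounded coefficients, $\varrho_j$ has rational coefficients with bounded denominators, and both vanish at $0$. We use \cite[Theorem~2.9]{GT12} in the following form.

\begin{theorem}[{\bf Green \& Tao}]\label{T:GT}
Let $\phi_j$ be polynomial sequences of bounded degree in $G$ and $H_j\to\infty$. Suppose that $\eta\circ\phi_j$ is minor at scale $H_j$ for every non-trivial rational character $\eta$.

Then $(\phi_j(n)\Gamma)_{n\in I_j}$ becomes equidistributed in $G/\Gamma$ for all progressions $I_j\subset[0,2H_j]$ with $|I_j|\gg H_j$.
\end{theorem}

\subsection{Ergodic theory}
The \emph{suspension} of $(X,\mu,T)$ is the flow
$$
S^y(x,\theta)=(T^{[y+\theta]}x,\{y+\theta\})\quad\text{on }X\times[0,1).
$$
By the theorem of Host and Kra \cite{HK05a}, the nilfactor $\mathcal Z$ of an ergodic system is an inverse limit of nilsystems, and all Host--Kra seminorms vanish on functions orthogonal to $\mathcal Z$. The suspension of an ergodic nilsystem is a flow $e^{yB}$ on a nilmanifold with Haar measure. To see this, embed the nilsystem in a nilmanifold on which $T$ is the time one map of a flow $e^{yB}$ (see \cite{Lei05a}), and map $(x,\theta)$ to $(e^{\theta B}x,\theta \bmod 1)$. The image is an orbit closure of a nilflow.

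For a flow $S$ put $\Delta_{y,y'}f=S^yf\cdot S^{y'}\bar f$. For finite sets $E_1,\ldots,E_s\subset\R$ define
$$
\norm{f}_{E_1,\ldots,E_s}^{2^s}=\E_{y_i,y_i'\in E_i}\int\Delta_{y_1,y_1'}\cdots\Delta_{y_s,y_s'}f .
$$
Taking $E_i=\gamma_i\{1,\ldots,R_i\}$ and letting the $R_i$ tend to infinity successively gives Host's seminorm $\nnorm f_{\gamma_1,\ldots,\gamma_s}$. It is symmetric in the $\gamma_i$ (\cite{Ho09}). For $\gamma_1=\cdots=\gamma_s=1$ it is the Host--Kra seminorm of $S^1$.

\begin{lemma}\label{L:box}
If $\gamma_1,\ldots,\gamma_s\neq0$ and $\nnorm f_{\gamma_1,\ldots,\gamma_s}>0$, then some Host--Kra seminorm of $f$ for $S^1$ is positive.
\end{lemma}
\begin{proof}
Consider the diagonal flow on Host's cube measure for $\gamma_1,\ldots,\gamma_{s-1}$, and the tensor product $\tilde f$ of copies of $f$ and $\bar f$ on it. By assumption $\tilde f$ correlates with a function invariant under time $\gamma_s$. Such functions are spanned by eigenfunctions of the flow. Hence $\nnorm{\tilde f}_{1,1}>0$, that is, $\nnorm f_{\gamma_1,\ldots,\gamma_{s-1},1,1}>0$. Permute and repeat.
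\end{proof}

\begin{theorem}[{\bf Kravitz, Kuca \& Leng}]\label{T:KKL}
Let $\mathbf P_1,\ldots,\mathbf P_m\in\Z^D[h]$ be distinct non-zero polynomials that vanish at $0$, with degrees $d_i$ and leading coefficients $\mathbf b_i$. There are $s_0$ and $C$ with the following property. Let $S$ be a flow, $\mathbf c\in\R^D$, $0<\delta<1$ and $H\geq C\delta^{-C}$, and let $f,f_1,\ldots,f_m$ be bounded by $1$. If
$$
\Big|\E_{1\leq h\leq H}\int f\prod_{i=1}^mS^{\mathbf c\cdot\mathbf P_i(h)}f_i\Big|\geq\delta,
$$
then $\norm f_{E_1,\ldots,E_s}\geq\delta^C/C$. Here the list $E_1,\ldots,E_s$ consists of $s_0$ copies of each progression $(\mathbf c\cdot\mathbf b_i)\{-H^{d_i},\ldots,H^{d_i}\}$, counted with multiplicity.
\end{theorem}

For functions supported on a box $[1,N]^D\subset\Z^D$ this is \cite[Theorem~1.6]{KKL24}, which allows $N$ to be arbitrarily large compared with $H$. The stated form follows by applying that result to the functions $\mathbf n\mapsto f_i(S^{\mathbf c\cdot\mathbf n}x)$, restricted to the box, integrating in $x$, and letting $N\to\infty$.

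\section{Characteristic factors}\label{S:char}
A family of functions is \emph{equicontinuous} if $\norm{S^yf-f}_{L^2}\to0$ as $y\to0$, uniformly over the family.

\begin{proposition}\label{P:char}
Let $w_1,\ldots,w_m\in\H$ have polynomial growth and satisfy $w_i\succ\log t$. There are non-zero reals $\gamma_1,\ldots,\gamma_s$, and for each $\delta>0$ there is $\delta'>0$, with the following property.

Let $S$ be a flow and let $(I_j)$ be long intervals. Let $f$ and $f_{i,j}$ be bounded by $1$, with $\{f_{i,j}\}$ equicontinuous. If
$$
\limsup_{j\to\infty}\Big|\E_{n\in I_j}\int f\prod_{i=1}^mS^{w_i(n)}f_{i,j}\Big|\geq\delta,
$$
then $\nnorm f_{\gamma_1,\ldots,\gamma_s}\geq\delta'$.
\end{proposition}
\begin{proof}
We use induction on $m$. For $m=0$ we have $|\int f|\leq\nnorm f_1$. Let $m\geq1$, and put $w_0=0$ and $M=\max_it|w_i'|$. Then $M\to\infty$ and $w_i^{(k)}\ll Mt^{-k}$ for $k\geq1$. Set $H=tM^{-\kappa}$, where $\kappa\in(0,1)$ is so small that $H\succ t^{2/3}$. Excluding countably many $\kappa$, we can assume that each $|w_i^{(k)}|H^k$ tends to $0$ or to $\infty$. Fix $d$ with $\kappa(d+1)>1$, so that $w_i^{(d+1)}H^{d+1}\to0$.

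For $1\leq k\leq d$, call $i,i'\in\{0,\ldots,m\}$ equivalent if $(w_i-w_{i'})^{(k)}H^k\to0$. Let $i(k)$ be a fixed representative of the class of $i$, with $0$ representing its own class. Put $H_j=[H(N_j)]$. Uniformly for $n\in I_j$ and $1\leq h\leq H_j$,
$$
w_i(n+h)=w_i(n)+\sum_{k=1}^d\frac{w_{i(k)}^{(k)}(n)}{k!}h^k+o(1).
$$
Regard the coefficients with $i(k)\neq0$, one for each $k$ and each class, as the coordinates of a vector $\mathbf c(n)$. The sum is then $\mathbf c(n)\cdot\mathbf P_i(h)$, with $\mathbf P_i\in\Z^D[h]$ independent of $n$ and $j$. The set $J_0=\{i\geq1\colon\mathbf P_i=0\}$ has fewer than $m$ elements, since $|w_i'|H\to\infty$ for some $i$.

For $i\notin J_0$ let $d_i$ be the degree of $\mathbf P_i$, and let $c_i(n)$ be the coefficient of $h^{d_i}$ in the sum. Then $|c_i|H^{d_i}\to\infty$. Moreover $c_i$ has a finite limit. Otherwise $w_i^{(d_i)}$ is unbounded, so $\deg w_i^{(d_i+1)}\geq-1$ and $|w_i^{(d_i+1)}|H^{d_i+1}\to\infty$, contrary to the choice of $d_i$ and $d$. If $c_i$ has a non-zero limit, put $c_i'=c_i$, and otherwise put $c_i'=c_i\lceil1/|c_i|\rceil$. In both cases $c_i'$ converges to some $\gamma_i\neq0$.

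Pass to a subsequence that realizes the upper limit. Replace the average over $n$ by an average over $n+h$, with $n\in I_j$ and $1\leq h\leq H_j$, and merge the factors with equal $\mathbf P_i$. By equicontinuity and Theorem~\ref{T:KKL}, for a proportion $\gg_\delta1$ of the $n\in I_j$ the function
$$
F_{n,j}=f\prod_{i\in J_0}S^{w_i(n)}f_{i,j}
$$
has box norm $\gg_\delta1$ along copies of the progressions $c_i(n)\{-H_j^{d_i},\ldots,H_j^{d_i}\}$. For fixed $R$, such a progression is asymptotically invariant under $c_i'(n)\{1,\ldots,R\}$. By the Cauchy--Schwarz inequality we can replace it with the latter set, and by equicontinuity with $\gamma_i\{1,\ldots,R\}$, at a cost of $o(1)$. Listing the $\gamma_i$ with their multiplicities as $\gamma_1,\ldots,\gamma_{s}$, we obtain
$$
\liminf_{j\to\infty}\E_{n\in I_j}\norm{F_{n,j}}^{2^{s}}_{\gamma_1\{1,\ldots,R_1\},\ldots,\gamma_{s}\{1,\ldots,R_{s}\}}\gg_\delta1
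$$
uniformly in $R_1,\ldots,R_{s}$.

Expand the box norm. The result is a finite average of expressions as in the statement, for the family $(w_i)_{i\in J_0}$, with $\Delta_{y_1,y_1'}\cdots\Delta_{y_{s},y_{s}'}f$ in place of $f$. By the induction hypothesis, for a proportion $\gg_\delta1$ of the tuples $(y_i,y_i')$ this function has seminorm $\gg_\delta1$ along a fixed list $\gamma'$. Letting the $R_i$ tend to infinity gives $\nnorm f_{\gamma',\gamma_1,\ldots,\gamma_{s}}\gg_\delta1$.
\end{proof}

\section{Equidistribution on nilmanifolds}\label{S:equi}
After a factorization, the Hardy functions appear multiplied by polynomials that vary with the interval. The next lemma shows that such combinations cannot be too close to polynomials.

\begin{lemma}\label{L:jet}
Let $x_1,\ldots,x_r\in\H$ and $K,D\in\N$. Suppose that the functions $M_m=t^Kx_m^{(K)}$ have different growth rates and a common degree $\alpha\in[0,K)$.

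Then there are $K'\in\N$ and $c>0$ such that, for all large $n$ and all real polynomials $\xi_m$ of degree at most $D$, the function $\psi=\sum_m\xi_mx_m$ satisfies
$$
\max_{K+D\leq k\leq K'}n^k|\psi^{(k)}(n)|\geq c\,\Big|\sum_m\xi_m(n)M_m(n)\Big| .
$$
\end{lemma}
\begin{proof}
Let $\vartheta=t\,d/dt$, and let $\mathcal M$ be the span of the $M_m$. Let $\varphi_1$ be a non-zero element of $\mathcal M$ of least growth. The operator $\vartheta-\vartheta\varphi_1/\varphi_1$ sends $\varphi$ to $\varphi_1\vartheta(\varphi/\varphi_1)$. By (H1), it maps $\mathcal M$ onto a space of dimension $r-1$ whose non-zero elements again have degree $\alpha$, and $\vartheta\varphi_1/\varphi_1\to\alpha$. Iterating, we find that every $\varphi\in\mathcal M$ satisfies
\begin{equation}\label{E:ode}
(\vartheta-\alpha)^r\varphi=\sum_{k<r}\varepsilon_k\,\vartheta^k\varphi,
\end{equation}
with fixed $\varepsilon_k\in\H$ that tend to $0$. By (H2), all the $\vartheta^i\varepsilon_k$ tend to $0$ as well.

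Take $K'=K+D+(D+1)(r+1)$, and suppose that no $c$ works. Then there are $n_j\to\infty$ and polynomials $\xi_{m,j}$ for which the ratio of the maximum to the sum tends to $0$. Write
$$
\psi_j=\sum_{i=0}^D(t/n_j)^iX_{i,j},\qquad \varphi_{i,j}=t^KX_{i,j}^{(K)}\in\mathcal M,
$$
where the $X_{i,j}$ are linear combinations of the $x_m$. Normalize so that the maximum of $|\vartheta^k\varphi_{i,j}(n_j)|$ over $i\leq D$ and $k<r$ is $1$. The sum in the statement equals $\sum_i\varphi_{i,j}(n_j)$ and is thus bounded. Hence $n_j^k\psi_j^{(k)}(n_j)\to0$ for $K+D\leq k\leq K'$.

By \eqref{E:ode}, along a subsequence all derivatives of $\varphi_{i,j}(n_j\tau)$ at $\tau=1$ converge to those of a function $\varphi_i=\tau^\alpha Q_i(\log\tau)$. Here the $Q_i$ are polynomials of degree less than $r$, not all zero. Choose $X_i=\tau^\alpha\tilde Q_i(\log\tau)$, with $\deg\tilde Q_i\leq r$, such that $\tau^KX_i^{(K)}=\varphi_i$. Put $\psi=\sum_i\tau^iX_i$.

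Derivatives of order at least $K+D$ of $\tau^iX_i$ involve only derivatives of $X_i$ of order at least $K$. Therefore $\psi^{(k)}(1)=0$ for $K+D\leq k\leq K'$. Since $\psi^{(K+D)}$ solves an Euler equation of order $(D+1)(r+1)$, it vanishes, and $\psi$ is a polynomial. The exponents $\alpha+i$ are distinct, so each $X_i$ is zero or a multiple of $\tau^\alpha$ with $\alpha$ an integer. As $0\leq\alpha<K$, all the $\varphi_i$ vanish, a contradiction.
\end{proof}

\begin{proposition}\label{P:equi}
Let $G/\Gamma$ be a nilmanifold and $\beta\colon V\to G$ a continuous homomorphism from a finite dimensional real vector space. Let $x(t)\in V$ have coordinates of polynomial growth in $\H$, and suppose that no non-zero linear functional of $x$ is log-close to a real polynomial. Let $\phi_j$ be polynomial sequences of bounded degree, such that $\eta\circ\phi_j$ is minor at scale $N_j$ for every non-trivial rational character $\eta$ that vanishes on $\beta(V)$.

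Then $y_j(n)=\beta(x(n))\phi_j(n)\Gamma$ becomes equidistributed along all long progressions $I_j\subset[N_j,2N_j]$.
\end{proposition}
\begin{proof}
We use induction on $\dim G$. After passing to a quotient of $V$ we can assume that $\beta$ is injective. If $V=0$, apply Theorem~\ref{T:GT}. Otherwise pass to a subsequence along which the $I_j$ have a fixed step $Q$ and the empirical measures converge to some $\nu$. By induction, $\nu$ projects to Haar measure modulo every non-trivial rational normal subgroup.

{\bf Step 1: set-up.} Let $K$ exceed the degrees of the coordinates of $x$. Choose a basis of $V$ so that $x=\sum_{m\leq r}x_mv_m$ and the functions $M_m=t^Kx_m^{(K)}$ satisfy $M_1\succ\cdots\succ M_r\succ1$. By (H3), after moving polynomials from $x$ into $\phi_j$, we can assume that $x_m'\ll M_m/t$ whenever $\deg M_m=0$.

Let $1,\ldots,r'$ be the indices with $\log|M_m|\gg\log|M_1|$. For $m>r'$ we have $|M_m|=|M_1|^{o(1)}$, and in particular $\deg M_m=0$. Let $G_1$ be the smallest rational normal subgroup containing $\beta(\R v_m)$ for $m\leq r'$. Since $\nu$ is Haar modulo $G_1$, it suffices to show that $\int F\,d\nu=0$ for every continuous $F$ with mean zero on each $G_1$-orbit.

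For a rational linear functional $\eta$ on the Lie algebra put
$$
\xi_{\eta,m}(\omega)=\eta\big(\log(\omega^{-1}\beta(v_m)\omega)\big),\qquad\omega\in G.
$$
Call $\omega$ \emph{generic} if none of these polynomials vanishes at $\omega$ without vanishing identically. The set of non-generic points is Haar null, and it is invariant under right multiplication by $\Gamma$ and by the center. As $\nu$ is Haar modulo the center, $\nu$-almost every point is generic.

Put $H_j=N_j|M_1(N_j)|^{-\kappa}$, where $\kappa>0$ is small in a sense specified below. We claim that if $n_j\in I_j$ and, along a subsequence, $y_j(n_j)\to\omega\Gamma$ with $\omega$ generic, then along this subsequence
\begin{equation}\label{E:local}
\E_{0\leq h\leq H_j,\ Q\mid h}\,F(y_j(n_j+h))\to0 .
\end{equation}
The claim finishes the proof. Indeed, given $\varepsilon>0$, it shows that each generic point has a neighborhood $O$ such that, for large $j$, the average in \eqref{E:local} is smaller than $\varepsilon$ whenever $y_j(n_j)\in O$. Finitely many such neighborhoods cover a set of $\nu$-measure greater than $1-\varepsilon$. Since $H_j=o(N_j)$, the average over $I_j$ is asymptotic to an average of the local averages.

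{\bf Step 2: factorization.} In proving \eqref{E:local} we pass to subsequences freely. Write
$$
y_j(n_j+h)=\beta\big(x(n_j+h)-x(n_j)\big)\,\phi_j'(h)\Gamma,
$$
where the $\phi_j'$ are polynomial sequences of bounded degree and $\phi_j'(0)=\omega_j\to\omega$. For $0\leq h\leq H_j$, the increment of $x_m$ is $o(1)$ if $m>r'$. If $m\leq r'$, it differs by $o(1)$ from its Taylor polynomial $x_{m,j}(h)$ of degree $d$, provided that $d\geq K$ and $\kappa(d+1)>1$. So we may replace the increment of $x$ by $\tilde x_j(h)=\sum_{m\leq r'}x_{m,j}(h)v_m$.

There are a rational subgroup $G'\supset G_1$ and polynomial sequences with
$$
\phi_j'(h)=\epsilon_j(h/H_j)\,\phi_j''(h)\,\gamma_j(h)
$$
and the following properties. The $\epsilon_j$ have bounded coefficients, and $\epsilon_j(0)=\omega_j$. The $\gamma_j$ are rational with bounded denominators. The $\phi_j''$ take values in $G'$, and $\eta\circ\phi_j''$ is minor at scale $H_j$ for every non-trivial rational character $\eta$ of $G'$ that vanishes on $G_1$.

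To obtain this, start with $G'=G$, $\epsilon_j=\omega_j$ and $\gamma_j=1$. If some $\eta\circ\phi_j''$ is not minor, write it as in \eqref{E:major}, and choose a rational $Y$ in the Lie algebra of $G'$ with $\eta(e^Y)=1$. Replace $\phi_j''$ by $e^{-\varsigma_jY}\phi_j''e^{-\varrho_jY}$ and $G'$ by $\ker\eta$. The process stops after at most $\dim G$ steps. Hence the degrees of $\phi_j''$ and of $\xi_{\eta,m}\circ\epsilon_j$ are at most some $D$ that does not depend on $\kappa$ or $d$.

The orbit is now $\epsilon_j(h/H_j)\chi_j(h)\gamma_j(h)\Gamma$, where
$$
\chi_j(h)=\epsilon_j(h/H_j)^{-1}\beta(\tilde x_j(h))\,\epsilon_j(h/H_j)\,\phi_j''(h)\in G'.
$$

{\bf Step 3: $\eta\circ\chi_j$ is minor at scale $H_j$ for every non-trivial rational character $\eta$ of $G'$.} This is clear if $\eta$ vanishes on $G_1$. Otherwise extend the differential of $\eta$ to a rational functional. The group $G_1$ is the smallest rational subgroup containing all conjugates of the $\beta(\R v_m)$, $m\leq r'$. So there is a least $m_0\leq r'$ with $\xi_{\eta,m_0}\not\equiv0$. By genericity $\xi_{\eta,m_0}(\omega)\neq0$. Put
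$$
\psi_j(t)=\sum_{m_0\leq m\leq r'}\xi_{\eta,m}\big(\epsilon_j((t-n_j)/H_j)\big)\,x_m(t).
$$
Let $K'$ be the largest of the integers that Lemma~\ref{L:jet} gives for the groups of $M_m$ of equal degree, and take $d\geq K'$. For $K+D\leq k\leq K'$, the coefficient of $h^k$ in $\eta\circ\chi_j$ is $\psi_j^{(k)}(n_j)/k!$.

Below, the $M_m$ are evaluated at $N_j$. The $m$-th summand contributes $O(|M_m|H_j^{-D}N_j^{D-k})$ to $\psi_j^{(k)}(n_j)$. In particular $\psi_j^{(k)}(n_j)\ll|M_1|N_j^{-K}\to0$. If $\kappa$ is small, the summands with $\deg M_m<\deg M_{m_0}$ contribute $o(|M_{m_0}|N_j^{-k})$. Applying Lemma~\ref{L:jet} to the other summands, we get $N_j^k|\psi_j^{(k)}(n_j)|\gg|M_{m_0}|$ for some $k$ in the range. Hence
$$
H_j^k|\psi_j^{(k)}(n_j)|\gg|M_{r'}|\,|M_1|^{-\kappa K'}\to\infty
$$
if $\kappa$ is small. A coefficient of $h^k$ that tends to $0$ and dominates $H_j^{-k}$ makes the sequence minor.

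{\bf Step 4.} Split the range of $h$ into boundedly many progressions of length $\gg H_j$, on each of which $\gamma_j(h)\Gamma$ is a fixed point $\gamma\Gamma$ and $\epsilon_j(h/H_j)$ is close to a fixed $\epsilon$. Apply Theorem~\ref{T:GT} to $G'$ and its lattice $G'\cap\gamma\Gamma\gamma^{-1}$. On each progression the average of $F$ is then close to its integral over $\epsilon G'\gamma\Gamma$. The measure on this set is $G_1$-invariant, so the integral is $0$. This proves \eqref{E:local}.
\end{proof}

\section{The absorbing space}\label{S:absorb}
\subsection{Properties of resonances}
Rational linear combinations of resonances are resonances, as one sees using block diagonal matrices. If $W$ does not contain a given subspace, this can be detected in a particularly simple way.

\begin{lemma}\label{L:minimal}
Let $E\not\subset W$ be a subspace of $\R^\ell$. Then there are a resonance $\Phi$ and a non-zero $\xi\in E$ with
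$$
\Phi(b(u)g)=\Phi(g)+\xi\cdot u\qquad(u\in E,\ g\in\U).
$$
\end{lemma}
\begin{proof}
Start with a resonance that is not invariant under $b(E)$. Let $\mathcal R$ be the finite dimensional rational space of resonances with the same $b$ and no larger degree, and let $\mathcal R_0$ be the subspace of $b(E)$-invariant ones. The rational points of $\U$ act unipotently on $\mathcal R/\mathcal R_0$ by right translation, so they fix a non-zero class $\Phi+\mathcal R_0$. For $u\in E$, the polynomial $\Phi(b(u)g)-\Phi(g)$ is then invariant under rational right translations of $g$, and hence constant. The constant is continuous and additive in $u$.
\end{proof}

\begin{lemma}\label{L:algebra}
Let $\Xi=\{\xi\in V^\perp\colon\xi\cdot p\in\A\}$. Then $\Xi^\perp\subset W$. In particular, if $\zeta\cdot p$ is not a non-zero rational polynomial for any $\zeta\perp V$, then $W=L$.
\end{lemma}
\begin{proof}
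Otherwise apply Lemma~\ref{L:minimal} to $E=\Xi^\perp$. Since $V\subset E$ and resonances are invariant under $V$, we have $\xi\perp V$. The polynomial $Q(z)=\Phi(b(z))-\xi\cdot z$ is $E$-invariant. So it is a polynomial in linear forms from $\Xi$, and $Q\circ p\in\A$. The rational polynomial $Q\circ p+\xi\cdot p$ is log-close to $Q\circ p+\xi\cdot a$, and therefore lies in $\A$. Thus $\xi\in\Xi\cap\Xi^\perp$, a contradiction. In the special case we have $\A=\R$ and $\Xi=L^\perp$.
\end{proof}

The \emph{irrational degree} of $A\in\R[m]$ is the largest $d\geq1$ such that the coefficient of $m^d$ is irrational, and is $0$ if there is none. Suppose that it equals $d\geq1$, and let $M\in\N$. If $k$ is a multiple of a suitable $Q\in M\N$, then
\begin{equation}\label{E:Ak}
A(m+k)-A(m)\in A_k(m)+M\Z[m],\qquad A_k\in\R_{<d}[m],
\end{equation}
where $A_k$ is the part of the left side of degree less than $d$. The coefficient of $m^i$ in $A_k$ is a polynomial in $k$ of irrational degree $d-i$. These degrees are distinct. So by Weyl's theorem the $A_k$ are equidistributed in $\R_{<d}[m]$ modulo $M\Z[m]$, both as $k\to+\infty$ and as $k\to-\infty$ in $Q\Z$.

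\begin{lemma}\label{L:deform}
Suppose that $\Phi(b(mv)g)=\Phi_0(m,g)+A(m)$ for all $m\in\R$, where $\Phi_0$ has integer coefficients and $A$ has irrational degree $d\geq1$.

Then for every $R\in\R_{<d}[m]$ and $M\in\N$ there is $\epsilon\in\U$ with
$$
\Phi(b(mv)\epsilon g)\in\Phi_0(m,g)+A(m)+R(m)+M\Z[m,g].
$$
\end{lemma}
\begin{proof}
Let $\Gamma_M$ be the lattice of integer points of $\U$ that are congruent to the identity modulo $M$. Choose $k_j\in Q\Z$ with $A_{k_j}\to R$ modulo $M\Z[m]$. Write $b(k_jv)=\epsilon_j\gamma_j$ with $\gamma_j\in\Gamma_M$ and, along a subsequence, $\epsilon_j\to\epsilon$. Then
$$
\Phi(b(mv)\epsilon_jg)=\Phi_0(m+k_j,\gamma_j^{-1}g)+A(m+k_j)\in\Phi_0(m,g)+A(m)+A_{k_j}(m)+M\Z[m,g].
$$
Now let $j\to\infty$.
\end{proof}

\subsection{Averages for flows}
We call a sequence $u_j\in\R^\ell$ \emph{admissible} in either of the following cases:
\begin{itemize}
\item[(i)] $u_j\in W$ for all $j$;
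\item[(ii)] $p(t)\equiv tv\pmod W$, where $v=p'(0)\notin W$, and $u_j\in m_jv+W$ for integers $m_j$ with $|m_j|\to\infty$.
\end{itemize}

\begin{proposition}\label{P:key}
Let $S$ be the suspension of a system, let $f_1,\ldots,f_\ell$ be bounded, and let $\alpha\in\R^\ell$. Put $F(z)=e(\alpha\cdot z)\prod_iS^{\lambda_iz_i}f_i$.

Then there is $\Lambda(F)\in L^2$ such that
$$
\E_{n\in I_j}F\big(a^\sharp(n)+p(n)+u_j\big)\to\Lambda(F)
$$
for all long intervals $(I_j)$ and all admissible $(u_j)$.
\end{proposition}
\begin{proof}
{\bf Step 1: reduction to nilflows.} The suspension of the product of $T$ with the rotation by $(\alpha_i/\lambda_i)_i$ has unimodular eigenfunctions with frequencies $\alpha_i/\lambda_i$. Multiplying the $f_i$ by them, we reduce to $\alpha=0$. It suffices to prove that the difference between the averages for any two choices of $(I_j,u_j)$ tends to $0$. So we can assume that $T$ is ergodic.

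All arguments of $F$ lie in $L$. Merge the factors whose forms $\lambda_iz_i$ agree on $L$, and discard those whose form vanishes on $L$. A linear form that is non-zero on $L$, applied to $a^\sharp+p$, dominates $\log t$.

Write the squared norm of the $j$-th average as an integral against its conjugate. These conjugates are equicontinuous, as are all translates of the $f_i$. Composing with the inverse of one of the iterates, we can apply Proposition~\ref{P:char} and Lemma~\ref{L:box}. They show that the averages tend to $0$ if one of the merged functions is orthogonal to the suspension of $\mathcal Z$. By approximation, we can therefore assume that $S^y=e^{yB}$ acts on a nilmanifold $G/\Gamma$, that $G$ is a rational subgroup of $\U_r$, and that the $f_i$ are continuous.

For $\omega\in G$ put $\beta_\omega(z)=(\omega^{-1}e^{\lambda_iz_iB}\omega)_{1\leq i\leq\ell}\in G^\ell$. The value of $F(z)$ at $\omega\Gamma$ is $f_\omega(\beta_\omega(z)\Gamma^\ell)$, where $f_\omega(y_1,\ldots,y_\ell)=\prod_if_i(\omega y_i)$.

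{\bf Step 2: the relevant subgroup.} Let $G'\subset G^\ell$ be a rational subgroup of least dimension for which there is a rational polynomial sequence $\gamma$, with $\gamma(0)=1$, such that
$$
\beta_\omega(p(t)+x)\in G'\gamma(t)\qquad(\omega\in G,\ t\in\R,\ x\in V).
$$
Put $\phi_\omega(t)=\beta_\omega(p(t))\gamma(t)^{-1}\in G'$. Let $\pi\colon\U_r\to G$ be as in \eqref{E:retract}, and take all $B_i=B$. For a rational polynomial $\Phi_1$ on $\U_r^\ell$ define
$$
\Phi(g_0,\ldots,g_\ell)=\Phi_1(g'),\qquad g'=(\pi(g_0)^{-1}g_i)_{1\leq i\leq\ell}.
$$
Then
\begin{equation}\label{E:lift}
\Phi(b(y,z)g)=\Phi_1\big(\beta_{\pi(g_0)}(z)\,g'\big).
\end{equation}
If $\Phi_1$ is left $G'$-invariant, then for $z\in p(t)+V$ this equals $\Phi_1(\gamma(t)g')$, so $\Phi$ is a resonance. Such $\Phi_1$ separate the cosets of $G'$. By the definition of $W$, we conclude that
$$
\beta_\omega(W)\subset G'\qquad\text{for all }\omega\in G .
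$$

Let $\eta$ be a non-trivial rational character of $G'$. Define $\xi_\omega\in W$ and $P_\omega\in\R[t]$ by $\eta(\beta_\omega(u))=\xi_\omega\cdot u$ for $u\in W$, and $P_\omega=\eta\circ\phi_\omega$. Both depend polynomially on $\omega$. We call $\eta$ \emph{critical} if $\xi_\omega\perp V$ for all $\omega$.

If $\eta$ is critical, then $P_\omega$ is not a rational polynomial $P$ independent of $\omega$. Otherwise we could replace $G'$ by $\ker\eta$ and $\gamma$ by $e^{PY}\gamma$, where $Y$ is rational and $\eta(e^Y)=1$. Consequently, for almost every $\omega$ the only non-trivial rational characters that vanish on $\beta_\omega(V)$ are the critical ones, and for these $P_\omega$ has an irrational non-constant coefficient.

Let $Q$ be a period of $\gamma(n)\Gamma^\ell$. We show that each subsequence of the averages has a further subsequence that converges, for almost every $\omega$, to
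\begin{equation}\label{E:Lambda}
\E_{0\leq k<Q}\int_{G'\gamma(k)\Gamma^\ell}f_\omega .
\end{equation}
This suffices, by bounded convergence. In case (i) the orbit is
$$
\beta_\omega(a^\sharp(n))\,\beta_\omega(u_j)\phi_\omega(n)\,\gamma(n)\Gamma^\ell .
$$
On each residue class modulo $Q$ we apply Proposition~\ref{P:equi} to $G'$, with $\phi_j=\beta_\omega(u_j)\phi_\omega$, and we get \eqref{E:Lambda}.

{\bf Step 3: case (ii).} Put $q(t)=p(t)-tv$. This map takes values in $W$ and has no constant or linear term. Since $W\subset L$ and $v\notin W$, the space $W$ is spanned by $V$ and the values of $q$. The orbit is $\beta_\omega(a^\sharp(n))\phi_j(n)\gamma(n+m_j)\Gamma^\ell$, where
$$
\phi_j(n)=\beta_\omega\big(u_j-m_jv+q(n)-q(n+m_j)\big)\,\phi_\omega(n+m_j)\in G'.
$$
Pass to a subsequence with $N_j\geq2^j$. By Proposition~\ref{P:equi}, it remains to show that for each critical $\eta$ and almost every $\omega$ the polynomials $\eta\circ\phi_j$ are minor at scale $N_j$. Up to an additive constant they equal
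\begin{equation}\label{E:shifted}
P_\omega(n)+A_\omega(n+m_j)-A_\omega(n),\qquad A_\omega=P_\omega-\xi_\omega\cdot q .
\end{equation}

View the coefficients of $n,n^2,\ldots$ in \eqref{E:shifted} as polynomials in $(\omega,m_j)$. Suppose first that one of them depends on $\omega$. As $|m_j|\to\infty$, this coefficient is a polynomial $c_j(\omega)$ of bounded degree whose non-constant part is bounded away from zero. Van der Corput's estimate for oscillatory integrals and the Erd\H os--Tur\'an inequality show that, for fixed $Q'\in\N$, the set $\{\omega\colon\norm{Q'c_j(\omega)}\leq N_j^{-1/2}\}$ has measure $O(N_j^{-\kappa})$ in any bounded region, for some $\kappa>0$. The Borel--Cantelli lemma gives what we need.

Suppose now that none of these coefficients depends on $\omega$. Setting $m_j=0$ in the polynomial identity shows that $P_\omega=P$ is independent of $\omega$. The same then holds for the coefficients of $A_\omega$ of degree at least $2$. Hence $\xi_\omega=\xi$ and $A_\omega=A$ are independent of $\omega$. Assume that \eqref{E:shifted} is not minor, and let $d$ be the irrational degree of $A$. The coefficients of $A(n+m_j)-A(n)$ of degree at least $d$ are rational with bounded denominators, so those of $P$ are rational. Since $P\notin\Q[t]$, we have $d\geq2$ and $P+R\in\Q[t]$ for some $R\in\R_{<d}[t]$. Also $\xi\neq0$, since $A\neq P$.

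Let $\pi'\colon\U_r^\ell\to G'$ be as in \eqref{E:retract}, and use $\Phi_1=\eta\circ\pi'$ in \eqref{E:lift}. For $x\in W$ we have $\beta_\omega(mv+x)=\beta_\omega(x-q(m))\phi_\omega(m)\gamma(m)$, and so
$$
\Phi(b(y,mv+x)g)=\Phi_0(m,g)+A(m)+\xi\cdot x,\qquad\Phi_0(m,g)=\Phi_1(\gamma(m)g').
$$
After multiplying $\eta$ by an integer, $\Phi_0$ has integer coefficients. Lemma~\ref{L:deform} gives $\epsilon\in\U$ such that, for $y\in\R$ and $x\in W$,
$$
\Phi(b(y,p(t)+x)\epsilon g)=\Phi_0'(t,g)+P(t)+R(t)+\xi\cdot x,
$$
with $\Phi_0'\in\Z[t,g]$. As $\xi\perp V$, the pair $(\Phi(\epsilon\,\cdot),\epsilon^{-1}b\epsilon)$ is a resonance. It is not invariant under $W$, because $\xi\in W$ is non-zero. This contradiction completes the proof.
\end{proof}

\subsection{Integer parts}\label{SS:floor}
Fix a system and functions $f_i$ bounded by $1$, and put
$$
F(z)=\prod_{i=1}^\ell T^{\lambda_i[z_i]}f_i,\qquad z\in\R^\ell .
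$$
Let $J$ be the set of $i$ with $\be_i\perp V$ and $p_i\in\Q[t]$. By Example~\ref{Ex:rot}, $\be_i\perp W$ for $i\in J$. We call $c\in\R^\ell$ \emph{regular} if $c_i+p_i(n)\notin\Z$ for all $i\in J$ and $n\in\Z$.

\begin{lemma}\label{L:floor}
There is a continuous map $\Psi$ from the regular points to $L^2(\mu)$ with the following property. For every compact set $\mathcal K$ of regular points and every $\varepsilon>0$, there is $\varepsilon'>0$ such that
$$
\limsup_{j\to\infty}\norm{\E_{n\in I_j}F\big(c_j+a^\sharp(n)+p(n)+u_j+\varepsilon_j(n)\big)-\Psi(c_j)}_{L^2(\mu)}\leq\varepsilon
$$
whenever $c_j\in\mathcal K$, the intervals $I_j$ are long, $(u_j)$ is admissible, and $|\varepsilon_j(n)|\leq\varepsilon'$.
\end{lemma}
\begin{proof}
On the suspension we have $T^{\lambda_i[y]}f_i=S^{\lambda_iy}(S^{-\lambda_i\{y\}}f_i)$. The map $y\mapsto S^{-\lambda_i\{y\}}f_i$ is $1$-periodic, and is $L^2$-continuous off $\Z$. Replace it by a Fej\'er mean. For each $\varrho>0$ this gives a finite sum $F'$ of functions as in Proposition~\ref{P:key}, bounded by $1$ and uniformly continuous, such that $\norm{F(z)-F'(z)}_{L^2}\leq\varrho$ whenever all $\norm{z_i}\geq\varrho$.

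For $i\in J$, the $i$-th coordinate of $c_j+a^\sharp(n)+p(n)+u_j$ lies in $c_{j,i}+p_i(\Z)$, so it stays a fixed distance away from $\Z$. For $i\notin J$, it is equidistributed modulo $1$ on the $I_j$, by Boshernitzan's theorem. Therefore, if $\varrho$ and then $\varepsilon'$ are small, the averages are eventually within $O(\varrho)$ of $\Lambda(F'(c_j+\cdot))$. Taking $c_j=c$ and $\varepsilon_j=0$ shows that $\Lambda(F'(c+\cdot))$ converges as $\varrho\to0$, uniformly for $c\in\mathcal K$. Its limit $\Psi(c)$ has the required properties.
\end{proof}

Let $W_R=\{x\in W\colon|x|\leq R\}$. Since $u_j\in W$ is arbitrary in the lemma, for any radii $R_N$ we have
\begin{equation}\label{E:Psi}
\Psi(c)=\lim_{N\to\infty}\E_{N\leq n\leq2N}\,\E_{x\in W_{R_N}}F\big(c+a^\sharp(n)+p(n)+x\big).
\end{equation}
If $R_N$ grows fast enough, then terms with values in $W$ can be dropped from $a^\sharp(n)+p(n)$.

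\section{Proof of the convergence results}\label{S:proofs}
\subsection{Sufficiency in Theorem~\ref{T:main}}\label{SS:suff}
We keep the notation of Section~\ref{SS:floor}.

{\bf Case (A).} Write $a^\flat=c+w+\delta$, where $w(t)\in W$, $w'\ll1/t$ and $\delta\to0$. For $i\in J$ the sign of $\delta_i$ is eventually constant, and $p_i(n)$ takes finitely many values modulo $1$. So we can replace $c_i+\delta_i(t)$ by a nearby constant without changing $[a_i(n)]$ for large $n$, and in such a way that $c$ becomes regular. A long interval splits into boundedly many long intervals on which $w$ is almost constant. By Lemma~\ref{L:floor}, the averages converge to $\Psi(c)$.

{\bf Case (B).} We begin with some consequences of \eqref{E:B} alone. It implies that $p(t)\equiv tv\pmod W$, so we can take $v=p'(0)$ and write
$$
a=a^\sharp+p+c+\sigma v+w+\delta,\qquad w(t)\in W,\quad w'\ll1/t .
$$
Here $\delta$ has been replaced by its projection to $W^\perp$, which does not affect (B1). If $\be_i\perp W$, then $v_i\neq0$, because $a_i$ is unbounded. Hence the set $\Theta$ of $\theta$ for which $c+\theta v$ is not regular is discrete and $1$-periodic.

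Let $\mathcal B_N=[N,2N]v+W_{R_N}$, with $R_N$ growing fast, and put $|\mathcal B_N|=N\,\mathrm{vol}(W_{R_N})$. Let $Z_N$ be the set of $z\in\Z^\ell$ such that $z+[0,1)^\ell$ meets $c+\mathcal B_N$. The cubes near the boundary of $c+\mathcal B_N$ are negligible, so \eqref{E:Psi} gives
\begin{equation}\label{E:rho}
\Psi(c+\theta v)=\lim_{N\to\infty}\frac1{|\mathcal B_N|}\sum_{z\in Z_N}\rho_z(\theta)F(z),\qquad\theta\notin\Theta .
\end{equation}

Now assume (B1) and (B2). By \eqref{E:rho} and continuity, $\Psi(c+\theta v)$ has the same value $\Psi_0$ for all $\theta\notin\Theta$. Since $\sigma$ may stay near $\Theta$ for a long time, we move away from the irregular points as follows. For $\theta\notin\Theta$, let $c(\theta)$ be obtained from $c+\theta v$ by replacing $\theta$, in the coordinates $i\in J$, by the midpoint of its component in $\R\setminus\Theta$. Then $F(c(\theta)+z)=F(c+\theta v+z)$ for $z\in\Z v+W$. Hence $\Psi(c(\theta))=\Psi_0$. The points $c(\theta)$ with $\theta\in[0,1]\setminus\Theta$ lie in a compact set of regular points.

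On $[N,2N]$ the function $\sigma$ has bounded variation and $\sigma'\asymp\sigma'(N)$. For $i\in J$, deleting $\delta_i(n)$ can change $[a_i(n)]$ only if $\sigma(n)$ is within $O(|\delta_i(n)|)$ of $\Theta$. By (B1), this happens for $o(N)$ values $n\in[N,2N]$. So we may assume that $\delta_i=0$ for $i\in J$.

Given long intervals $I_j$, discard $O(1)$ points and split each $I_j$ into boundedly many intervals on which $\sigma$ avoids $\Theta\cup\Z$ and both $\sigma$ and $w$ are almost constant. Pieces of length $o(N_j)$ can be ignored. On each of the others choose a point $n_j$, and apply Lemma~\ref{L:floor} with $c_j=c(\{\sigma(n_j)\})$ and $u_j=[\sigma(n_j)]v+w(n_j)$. It follows that the averages converge to $\Psi_0$. \qed

\subsection{Necessity in Theorem~\ref{T:main}}
The following lemma is our source of divergence.

\begin{lemma}\label{L:list}
Suppose that $a$ is good. Let $\Phi$ be a polynomial on $\U$, let $b$ be as in Section~2.1, and let $\tilde a(n)=a(n)+O(1)$. Let $r\in\Z[t]$ be constant or of degree at least $2$.

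Then there is $M\in\N$ such that no $\epsilon\in\U$ has both of the following properties.
\begin{itemize}
\item[(a)] For every $n$, the polynomial $g\mapsto\Phi(b(y,\tilde a(n))\epsilon g)$ is independent of $y$ and has integer coefficients, apart from its constant term $\psi(n)$.
\item[(b)] For every $\theta\in\R$ there are long intervals on which $\psi(n)$ lies in the set $K_\theta=r(\Z)+M\Z+\theta+[-4,4]$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that $M$ and $\epsilon$ satisfy (a) and (b). Let $\mu$ be a probability measure that is invariant under $T=b(1,0)$ and is supported on the closure of $\{b(y,0)\epsilon\Gamma_M\colon y\in\R\}$ in $\U/\Gamma_M$. Apply goodness to continuous functions $f_i$ of the $i$-th coordinate, and integrate against a continuous function of the $0$-th coordinate. This shows that the measures $\E_{n\leq N}\,b([a(n)])_*\mu$ converge to some $\nu$.

Let $Y_\theta$ be the set of $h\Gamma_M$ such that $g\mapsto\Phi(hg)$ has integer non-constant coefficients and $\Phi(h)\in K_\theta$. It is well defined and closed. If $\psi(n)\in K_\theta$, then $b(\tilde a(n))_*\mu$ is supported on $Y_\theta$. By (b), the measure $\nu$ is supported on $b(\mathcal B)Y_\theta$ for every $\theta$, where $\mathcal B\subset\R^\ell$ is a closed ball about $0$ that depends only on $\tilde a-a$.

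Fix a point $h\Gamma_M$ in the support of $\nu$. Write $h=h_0\gamma$, where $\gamma$ is an integer point and $h_0$ lies in a bounded set independent of $M$. For each $\theta$ there is $z\in\mathcal B$ with $b(z)h\Gamma_M\in Y_\theta$. The polynomial $g\mapsto\Phi(b(z)h_0g)$ then has bounded coefficients, and the non-constant ones are integers. So its non-constant part is one of at most $C$ polynomials $P$, and
$$
\Phi(b(z)h)\in P(\gamma)+[-C,C],
$$
where $C$ does not depend on $M$ or $\epsilon$. Thus every $\theta\in\R$ lies within $C+4$ of one of the sets $P(\gamma)-r(\Z)+M\Z$. Hence
$$
|r(\Z)\bmod M|\gg M,
$$
with a constant independent of $M$ and $\epsilon$.

This is false for a suitable $M$. For constant $r$ this is clear. If $\deg r\geq2$, then by Frobenius' density theorem $r(t+1)-r(t)$ has a root modulo each prime in a set with divergent sum of reciprocals. Modulo these primes $r$ is not onto. Take $M$ to be a product of sufficiently many of them.
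\end{proof}

Now suppose that $a$ is good and that (A) fails. Let $V^\flat$ be the orthogonal complement of $\{\xi\colon\xi\cdot a^\flat\text{ is bounded}\}$, and let $u(t)$ be the projection of $a^\flat(t)$ to $V^\flat$. Then $a^\flat-u$ converges, and $\xi\cdot u$ is unbounded for every non-zero $\xi\in V^\flat$. The failure of (A) means that $V^\flat\not\subset W$.

{\bf Step 1: the drift accompanies a linear polynomial.} Consider the resonances that satisfy $\Phi(b(x)g)=\Phi(g)+\xi\cdot x$ for all $x\in V^\flat$, with some $\xi\in V^\flat$. Let $\mathcal D$ be the set of the corresponding pairs $(r,\xi)$, where $r(t)=\Phi(b(p(t)))-\Phi(1)$. It is a vector space over $\Q$. By Lemma~\ref{L:minimal}, it contains a pair with $\xi\neq0$.

Every pair with $\xi\neq0$ has $\deg r=1$. To see this, normalize so that $\Phi(1)=0$ and $\Phi(b(p(t))g)$ has integer coefficients. Take $\tilde a=a^\sharp+p+u$ and $\epsilon=1$. Then (a) holds with $\psi(n)=r(n)+\xi\cdot u(n)$. The function $\xi\cdot u$ is unbounded and has derivative $O(1/t)$, so (b) holds for every $M$. By Lemma~\ref{L:list}, $\deg r=1$.

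Taking linear combinations, we see that every pair in $\mathcal D$ has $\deg r\leq1$, and that $\xi=0$ if and only if $r=0$. Apply this to the resonances $\Phi_\zeta$ of Example~\ref{Ex:rot}. For $\zeta\perp V$ with $\zeta\cdot p\in\Q[t]$ we get
\begin{equation}\label{E:zeta}
\deg(\zeta\cdot p)\leq1,\qquad\text{and}\qquad\zeta\cdot p=0\iff\zeta\perp V^\flat .
\end{equation}
In particular $V^\flat\subset L$, so $W\neq L$. By Lemma~\ref{L:algebra} and \eqref{E:zeta}, there is $\tau\perp V$ with $\tau\cdot p(t)=t$, and $\sigma=\tau\cdot u$ is unbounded. Put
$$
v=p'(0),\qquad q(t)=p(t)-tv,\qquad L_0=L\cap\tau^\perp,\qquad w=u-\sigma v .
$$
Then $L_0$ is spanned by $V$ and the values of $q$. Also $w(t)\in L_0$ and $W\subset L_0$.

{\bf Step 2: $W=L_0$.} Suppose not, and apply Lemma~\ref{L:minimal} to $E=L_0$. We obtain $\Phi$ and a non-zero $\xi\in L_0$, with $\xi\perp V$. The polynomial $A=-\xi\cdot q$ is non-zero and has no constant or linear term. It is not rational, since otherwise $\zeta=\xi-(\xi\cdot v)\tau$ would violate \eqref{E:zeta}. So it has irrational degree $d\geq2$.

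Adding a rational multiple of $\Phi_\tau$, we can assume that $r(t)=\Phi(b(p(t)))$ has no linear term. Multiplying by an integer, we can assume that $\Phi_0(t,g)=\Phi(b(p(t))g)$ has integer coefficients. Then
$$
\Phi(b(mv)g)=\Phi_0(m,g)+A(m).
$$
Take $\tilde a(n)=a^\sharp(n)+p(n)+[\sigma(n)]v+w(n)$, and let $M$ be given by Lemma~\ref{L:list}. For $R\in\R_{<d}[m]$ let $\epsilon$ be given by Lemma~\ref{L:deform}. Then (a) holds, and with $k=[\sigma(n)]$ we have
\begin{equation}\label{E:psi}
\psi(n)\in r(\Z)+M\Z+(A+R)(n+k)-A(n)+\xi\cdot w(n).
\end{equation}
We choose $R$ so that (b) holds too.

There is $\kappa\in(0,1)$ with the following property. For every integer $k$ of large absolute value and with the sign of $\sigma$, there is an interval $I_k=[N_k,(1+\kappa)N_k]$ on which $[\sigma]=k$ and $\xi\cdot w$ varies by at most $1$. Restrict to $k\in Q\Z$ as in \eqref{E:Ak}, and put
$$
R_k(m)=A_{-k}(m)+\frac{Mm}{\kappa N_k}\in\R_{<d}[m].
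$$
For integers $n$ we have
$$
(A+R_k)(n+k)-A(n)\equiv\frac{M(n+k)}{\kappa N_k}\pmod M .
$$
Let $O_k$ be the set of $R\in\R_{<d}[m]$ such that $(R-R_k)(n+k)$ is at distance less than $1$ from $M\Z$ for all $n\in I_k$. It is open and contains $R_k$ and its translates by $M\Z[m]\cap\R_{<d}[m]$. The $A_{-k}$ are equidistributed and $N_k\to\infty$, so $\bigcup_{|k|\geq k_0}O_k$ is dense for every $k_0$. By Baire's theorem, some $R$ lies in infinitely many $O_k$.

For this $R$ and these $k$, formula \eqref{E:psi} gives constants $\theta_k$ with
$$
\psi(n)\in r(\Z)+M\Z+\theta_k+\frac{Mn}{\kappa N_k}+[-2,2]\qquad(n\in I_k).
$$
As $n$ runs through $I_k$, the linear term goes once around $\R/M\Z$. So for every $\theta$ we have $\psi(n)\in K_\theta$ on a subinterval of $I_k$ of length $\gg\kappa N_k/M$. This is (b), and it contradicts Lemma~\ref{L:list}. Hence $W=L_0$, and \eqref{E:B} holds with $c=\lim(a^\flat-u)$.

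{\bf Step 3: (B2) holds.} Let $\theta\notin\Theta$. There are long intervals on which $\sigma$ is as close to $\theta+\Z$, and $w$ as close to a constant, as we like. By Lemma~\ref{L:floor}, $\Psi(c+\theta v)$ is the limit of \eqref{E:main}. So it does not depend on $\theta$.

Use a rotation, for which $F(z)$ is $e(\alpha\cdot[z])$ times a fixed unimodular function, with $\alpha\in\R^\ell$ arbitrary. Fix a non-zero $k\in\Z$. Multiply \eqref{E:rho} by $e(k\theta)$ and integrate over $[0,1]$. We get
\begin{equation}\label{E:h}
\frac1{|\mathcal B_N|}\sum_{z\in Z_N}h(z-c)\,e(\alpha\cdot z)\to0,\qquad h(x)=\int_L\mathbf 1_{[0,1)^\ell}(y-x)\,e(k\tau\cdot y)\,dy .
\end{equation}
Here $dy$ is normalized so that $h(z-c)=\int_0^1\rho_z(\theta)e(k\theta)\,d\theta$.

No coordinate vanishes on $L$, since the $a_i$ are unbounded. Hence $h$ is continuous. Moreover $h(x)e(-k\tau\cdot x)$ is $L$-invariant. The sets $Z_N$ are uniformly bounded modulo $L$, so on their union $\overline{h(z-c)}$ is a uniform limit of trigonometric polynomials in $z$. Therefore \eqref{E:h} implies that
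$$
\frac1{|\mathcal B_N|}\sum_{z\in Z_N}|h(z-c)|^2\to0 .
$$
If $h(z_0-c)\neq0$, then $|h(z_0+z-c)|$ is bounded below for all $z\in\Z^\ell$ close enough to $L$. Such $z$ are relatively dense along $L$, and we get a contradiction. So all non-constant Fourier coefficients of every $\rho_z$ vanish, which is (B2).

{\bf Step 4: (B1) holds.} Suppose that $\be_i\perp W$. Then $a_i=c_i+(t+\sigma)v_i+\delta_i$ with $v_i\neq0$. The family consisting of $a_i$ alone is good, has absorbing space $0$, and fails (A). Step~3 applied to it shows that $m_i=1/v_i$ is an integer.

Put $\sigma_i=m_ia_i-t$. Unless $\sigma_i(n)\in\Z$, the number $m_i[a_i(n)]$ is the sum of $n+[\sigma_i(n)]$ and a fixed periodic function of $n+[\sigma_i(n)]$.

Fix one such index $i_0$, if there is any. Replacing $\sigma$ by $\sigma+m_{i_0}\delta_{i_0}$, we can assume that $\delta_{i_0}=0$. For another such index $i$ we have $\sigma_i-\sigma_{i_0}=\kappa_i+m_i\delta_i$, with $\kappa_i$ constant. Goodness for rotations shows that the bounded integer sequence $m_i[a_i(n)]-m_{i_0}[a_{i_0}(n)]$ has a limiting distribution. Hence $[\sigma_i(n)]-[\sigma_{i_0}(n)]$ has a Ces\`aro mean.

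If $\kappa_i\notin\Z$, this difference takes each of two values on suitable long intervals, which is impossible. So $\kappa_i\in\Z$, and the difference equals $\kappa_i$ on long intervals where $\{\sigma_{i_0}\}$ is near $1/2$. If $\delta_i\gg t\sigma'$, it equals $\kappa_i\pm1$ on long intervals adjacent to the points where $\sigma_{i_0}$ is an integer. This is again impossible. Thus $\delta_i\prec t\sigma'$, and the proof of Theorem~\ref{T:main} is complete. \qed

\subsection{Proof of Theorems~\ref{T:limit}, \ref{T:algebra} and \ref{T:Weyl}}
\begin{proof}[Proof of Theorem~\ref{T:limit}]
In Section~\ref{SS:suff} we can add arbitrary vectors $x_j\in W$ to the $u_j$. This gives the first statement.

Under the second hypothesis $W=L$, by Lemma~\ref{L:algebra}. So (B) is impossible, and (A) says that $a(t)$ converges modulo $L$. In this case $J$ is empty, since for $i\in J$ we would have $\be_i\perp L$ and $a_i$ would be bounded. The limit is $\Psi(c)$. The formula follows from \eqref{E:Psi}, which holds for every sufficiently fast growing sequence $R_N$, and in which $a^\sharp(n)+p(n)\in W$.
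\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:algebra}]
If $\xi\perp W$, then $\xi\in\Xi$ by Lemma~\ref{L:algebra}. So $\xi\cdot a$ is log-close to $\xi\cdot p\in\A$, and by assumption $\xi\cdot a^\flat$ is bounded. Hence (A) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Weyl}]
Here $\ell=m+1$, and $W\subset\R\be_\ell$ by Example~\ref{Ex:rot}. Condition (B) cannot hold, since its first coordinate would make the unbounded function $v_1\sigma$, with $v_1\neq0$, asymptotic to a polynomial. If $w$ is at bounded distance from a polynomial, then (A) holds. If $w$ is not log-close to any polynomial, then $W=V=\R\be_\ell$, and (A) holds again.

In the remaining case $V=0$, the function $w-p_\ell$ is unbounded and $O(\log t)$, and the family is good if and only if $W\neq0$. It suffices to show that $W=0$ if and only if $\zeta p_\ell\in\cW+\Q[t]$ for some real $\zeta\neq0$.

Suppose that $\zeta p_\ell\in q+\Z[t]$, with $q$ as in \eqref{E:Weyl}. Let $T$ be the shift on the orbit closure of the sequence $(e(-Q_0(y)),\ldots,e(-Q_m(y)))_{y\in\Z}$, with any invariant measure. The coordinate functions $f_i$ at $y=0$ satisfy
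$$
f_0\prod_{i=1}^mT^{P_i(n)}f_i=e(-q(n)).
$$
Therefore $F(z)=e(\zeta z_\ell)\prod_{i=1}^mS^{z_i+P_i(0)}f_i$ satisfies $F(p(n)+x\be_\ell)=e(\zeta x)\bar f_0$ for all $n$. This depends on $x$, so $\be_\ell\notin W$ by Proposition~\ref{P:key}.

Conversely, let $W=0$. Lemma~\ref{L:minimal} gives a resonance with $\Phi(b(x\be_\ell)g)=\Phi(g)+\zeta x$ and $\zeta\neq0$. Let $r(t)=(p_1(t),\ldots,p_m(t),0)$, a rational polynomial map, and put $r_0=0$. Then
$$
\Phi(b(y,r(t))g)=\Phi_0(t,g)-\zeta p_\ell(t),
$$
with $\Phi_0$ rational. Let $\varphi$ be a field automorphism of $\C$. Applying it to the coefficients gives the same identity for $b^\varphi$ and $(\zeta p_\ell)^\varphi$. Put
$$
D=(\zeta p_\ell)^\varphi-\zeta p_\ell,\qquad h(y,t)=b(y,r(t))\,b^\varphi(y,r(t))^{-1}.
$$
Comparing the two identities, we get $\Phi(h(y,t)g)=\Phi(g)+D(t)$ for all complex $g$. Hence
$$
\Phi\big(h(y,t)h(y',t')^{-1}\big)=\Phi(1)+D(t)-D(t').
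$$

The $i$-th component of $h(y,t)$ is $h_i(y+r_i(t))$, where $h_i(s)=e^{sB_i}e^{-sB_i^\varphi}$. Choose polynomials $Q_i$ such that $Q_i'(s)$ is the differential of $\Phi$ at the identity, applied to $h_i'(s)h_i(s)^{-1}$ in the $i$-th component. Differentiating the last identity at $(y,t)=(y',t')$ shows that $\sum_{i=0}^\ell Q_i(y+r_i(t))-D(t)$ is constant. As $r_0=r_\ell=0$, this means that $D\in\cW\otimes\C$.

The space $\cW$ is defined over $\Q$. We have shown that the class of $\zeta p_\ell$ modulo $\cW\otimes\C$ is fixed by every automorphism of $\C$. It is therefore rational, that is, $\zeta p_\ell\in\cW+\Q[t]$.
\end{proof}

\end{document}
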